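\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathsf P}
\newcommand{\DD}{\mathsf D}
\newcommand{\U}{\mathcal U}
\newcommand{\KK}{\mathbb K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\op}{\mathrm{op}}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lm}{Lemma}
\newtheorem*{Rq}{Remark}

\title[Weierstrass sections in all types]{Weierstrass sections and separation of variables for all multiplicative and quantum biparabolic algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\q$ be a parabolic, or more generally a biparabolic, subalgebra of a semisimple Lie algebra. The semi-invariants of its coadjoint action need not form a polynomial algebra, and when they do, a Weierstrass section need not exist. We show that these failures disappear, for every $\q$ and in every type, when $\q^*$ is replaced by its multiplicative analogue $X$. One formula gives a finite family of Weierstrass sections of $X$. The quotient map is flat with reduced fibres, and every component of every fibre meets one of these sections. We also determine the semi-centre of the quantized enveloping algebra of $\q$, and prove that this algebra is free over its semi-centre.
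\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $0$.

\subsection{}
For a semisimple Lie algebra $\g$, Kostant \cite{K} proved that the invariants in $S(\g)$ form a polynomial algebra, that $S(\g)$ is free over it, and that the quotient map has reduced fibres and a section by an affine subspace. Following Popov \cite{Po}, such a subspace is called a Weierstrass section. The programme of Fauquant-Millet and Joseph is to extend this picture to a biparabolic subalgebra $\q\subset\g$, the invariants being replaced by the algebra $Sy(\q)$ spanned by the semi-invariants of $S(\q)$.

In types A and C the algebra $Sy(\q)$ is polynomial \cite{FJ2,J7}, and in type A Weierstrass sections exist \cite{J5}. In the other types, sections have been built one family at a time: for Borel subalgebras in \cite{J8}, for maximal parabolic subalgebras in \cite{FL,FL1}, and in \cite{F} for certain parabolic subalgebras of types B, C, D whose Levi factor has blocks of size two.

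\subsection{}
No general theorem can hold on $\q^*$. Polynomiality fails for a maximal parabolic subalgebra in type ${\rm E}_8$ \cite{Y}. The Borel subalgebra of type ${\rm C}_2$ has no Weierstrass section \cite[11.4]{J8}, and its zero fibre is not reduced (see \ref{exC}).

Now $\q^*$ is the tangent space, at a fixed point, of a variety $X$ acted on by the biparabolic subgroup $Q$ with Lie algebra $\q$. If $\q=\g$, then $X$ is the group $G$ with its conjugation action. If $Q$ is parabolic with unipotent radical $M$, then $\q^*=\g/\operatorname{Lie}M$ and $X=G/M$. The noncommutative counterpart of $X$ is the quantized enveloping algebra $\U=\check U_q(\q)$. We prove that on $X$ and $\U$ the programme can be carried out with no exception.

\subsection{Main result}\label{main}
The definitions are in Sections \ref{defs} and \ref{nota}. The set $E$ is a partition of the simple roots. For a parabolic subalgebra it is the set $E(\pi')$ of \cite{F}.

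\begin{thm}
Let $\q$ be any biparabolic subalgebra of any semisimple Lie algebra, normalized as in \ref{bip}.
\begin{enumerate}
\item[(i)] The algebra $Sy(X)$ is polynomial on semi-invariants $\chi_\Gamma$, $\Gamma\in E$, and every Coxeter datum defines a Weierstrass section of $X$.
\item[(ii)] The algebra $\Bbbk[X]$ is a free $Sy(X)$-module. The map $\Phi=(\chi_\Gamma):X\to\Bbbk^E$ is flat and surjective, all its fibres are reduced, and it is smooth outside a closed subset of codimension at least two.
\item[(iii)] Every irreducible component of every fibre of $\Phi$ meets one of the finitely many sections in {\rm (i)}.
\item[(iv)] The semi-centre $Sz(\U)$ is a $q$-polynomial algebra on elements $z_\Gamma$, $\Gamma\in E$, having the same weights as the $\chi_\Gamma$. The algebra $\U$ is a free left and right $Sz(\U)$-module.
\end{enumerate}
\end{thm}

The theorem concerns $X$ and $\U$. It does not decide for which $\q$ the algebra $Sy(\q)$ itself is polynomial (see \ref{back}).

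\subsection{The proof}
There is no case by case analysis. The semi-invariants on $X$ are traces of products of four maps between two simple modules. On a product of root subgroups and simple reflections, one for each element of $E$, these traces are unitriangular in the monomials. This gives (i).

For (ii) and (iii), we degenerate $X$ so that the $\chi_\Gamma$ become equations of unions of Schubert divisors in a product of two flag varieties. The components of their common zero locus are indexed by the Coxeter data, and the sections degenerate along with $X$. Part (iv) uses the same traces, built from two $R$-matrices.

\subsection{Earlier work}
For $\q=\g$, parts (i)--(iii) are due to Steinberg \cite{St} and Richardson \cite{Ri}, and (iv) is a counterpart of the theorem of Joseph and Letzter \cite{JLe}. The polynomiality in (i) is in substance known: it is the source of the lower bound for $Sy(\q)$ in \cite{FJ2,J7}. For parabolic subalgebras the quantum semi-centre was computed in \cite{FJ1}. To our knowledge the sections, parts (ii) and (iii), and the freeness in (iv) are new for general parabolic and biparabolic subalgebras.

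The weight computation in Section \ref{WS} adapts Steinberg's; see \cite{Mo,HL} for other extensions of his section. Coxeter elements already appear in Joseph's slice for the Borel subalgebra \cite{J8}. The orbits on varieties such as $X$ are studied in \cite{Lu,LY}. Our degeneration refines Popov's contraction \cite{Po1}, and the quantum traces follow Drinfeld \cite{Dr}. In \ref{free} we use Yakimov's separation theorem for $U_q^+$ \cite{Ya}.

\section{Some definitions.}\label{defs}

\subsection{Biparabolic subgroups.}\label{bip}
Let $G$ be the simply connected group with Lie algebra $\g$. Fix a maximal torus $T$, opposite Borel subgroups $B$, $B^-$ containing it, and let $\pi$ be the set of simple roots. For subsets $\pi_1,\pi_2\subset\pi$, set
$$\q=\n^+_{\pi_1}\oplus\h\oplus\n^-_{\pi_2},\qquad \pi_0=\pi_1\cap\pi_2 .$$
We assume that $\pi_1\cup\pi_2=\pi$. Every biparabolic subalgebra is the product of such an algebra, for a smaller $\g$, with a central subalgebra.

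For $a=0,1,2$, let $G_a\supset T$ be the Levi subgroup with simple roots $\pi_a$. Let $M_1\subset G_1\cap B$ and $M_2\subset G_2\cap B^-$ be the unipotent radicals of the parabolic subgroups of $G_1$ and $G_2$ with Levi factor $G_0$. The group $Q=G_0\ltimes(M_1\times M_2)$ has Lie algebra $\q$ and derived group $Q'=G_0'M_1M_2$. There are homomorphisms $p_1:Q\to G_1$ and $p_2:Q\to G_2$, with kernels $M_2$ and $M_1$. Through them we view $G_1$-modules and $G_2$-modules as $Q$-modules.

\subsection{The variety $X$.}
Embed $Q$ in $G_1\times G_2$ by $(p_1,p_2)$ and set
$$X=(G_1\times G_2)/Q,$$
with $Q$ acting on the left. If $\kappa$ is the Killing form of $\g$, the form $\kappa\oplus(-\kappa)$ on $\operatorname{Lie}(G_1\times G_2)$ is non-degenerate, and $\q$ is an isotropic subspace of half the dimension. Hence the tangent space of $X$ at its base point is the coadjoint module $\q^*$. When $\pi_1=\pi$ we get $X=G/M_1$, with $Q$ acting by conjugation.

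\subsection{Weierstrass sections.}
Set $Sy(X)=\Bbbk[X]^{Q'}$. This is the span of the $Q$-semi-invariant functions. A \emph{Weierstrass section} of $X$ is a closed subvariety $\mathscr S$, isomorphic to an affine space, such that restriction $Sy(X)\to\Bbbk[\mathscr S]$ is an isomorphism.

\subsection{The quantum algebra.}\label{qdef}
Let $\KK$ be an algebraic closure of $\Bbbk(q)$, with a compatible choice of the powers $q^x$, $x\in\mathbb Q$. We follow the conventions of \cite{Ja}, with generators $e_\alpha,f_\alpha$ ($\alpha\in\pi$) and $k_\mu$, where $\mu$ runs over the weight lattice $\PP$. Thus $k_\mu e_\alpha k_\mu^{-1}=q^{(\mu,\alpha)}e_\alpha$ and
$$\Delta(e_\alpha)=e_\alpha\otimes1+k_\alpha\otimes e_\alpha,\quad \Delta(f_\alpha)=f_\alpha\otimes k_\alpha^{-1}+1\otimes f_\alpha,\quad\Delta(k_\mu)=k_\mu\otimes k_\mu.$$
Let $\U$ be the Hopf subalgebra generated by the $k_\mu$, the $e_\alpha$ with $\alpha\in\pi_1$, and the $f_\alpha$ with $\alpha\in\pi_2$.

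A \emph{semi-invariant} is an element $z\neq0$ of $\U$ spanning a line stable under the adjoint action of $\U$. Equivalently, for some weight $\delta$,
\begin{equation}\label{si}
k_\mu z=q^{(\mu,\delta)}zk_\mu,\qquad e_\alpha z=q^{(\alpha,\delta)}ze_\alpha\ \ (\alpha\in\pi_1),\qquad f_\alpha z=zf_\alpha\ \ (\alpha\in\pi_2).
\end{equation}
Then $\delta$ is orthogonal to $\pi_0$, since $[e_\alpha,f_\alpha]$ acts by zero on the line. The semi-centre $Sz(\U)$ is the span of the semi-invariants. An algebra is \emph{$q$-polynomial} on some generators if these commute up to powers of $q$ and their ordered monomials form a basis.

\section{Notation.}\label{nota}

\subsection{}
Let $\PP^+$ be the set of dominant weights and $\varpi_\gamma$ the fundamental weights. We write $\mu\le\lambda$ if $\lambda-\mu\in\mathbb N\pi$. For $a=1,2$, let $W_a$ be the Weyl group of $G_a$, let $w_a$ be its longest element, and choose a representative $\dot w_a\in G_a$. The map $j_a=-w_a$ permutes $\pi_a$. Set
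$$J_a=j_a(\pi_0),\qquad \sigma=j_2j_1:J_1\longrightarrow J_2 .$$
We extend $\sigma$ to a linear isometry $\mathbb ZJ_1\to\mathbb ZJ_2$. Let $E$ be the set of classes of the equivalence relation on $\pi$ generated by $\gamma\sim\sigma(\gamma)$, $\gamma\in J_1$. Put
$$d_\Gamma=\sum_{\gamma\in\Gamma}\varpi_\gamma,\qquad \DD=\bigoplus_{\Gamma\in E}\mathbb N d_\Gamma,\qquad \delta_\lambda=w_2\lambda-w_1\lambda .$$
For $\alpha\in\pi_0$ one has $\langle w_a\lambda,\alpha^\vee\rangle=-\langle\lambda,j_a(\alpha)^\vee\rangle$. Therefore
\begin{equation}\label{D}
\DD=\{\lambda\in\PP^+\mid \delta_\lambda\ \hbox{is orthogonal to}\ \pi_0\}.
\end{equation}
For $t=(t_\Gamma)\in\Bbbk^E$ and $\lambda=\sum n_\Gamma d_\Gamma\in\DD$, set $t^\lambda=\prod t_\Gamma^{n_\Gamma}$.

\subsection{Coxeter data.}\label{cox}
A \emph{Coxeter datum} is a pair of disjoint, totally ordered subsets $I_1\subset\pi_1$, $I_2\subset\pi_2$ whose union contains exactly one element of each class. Such data exist because $\pi_1\cup\pi_2=\pi$.

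Let $y_\gamma(t)$ be the image of
$$\begin{pmatrix}t&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$
under a root homomorphism ${\rm SL}_2\to G$ attached to $\gamma\in\pi$. Writing $t_\gamma=t_\Gamma$ for $\gamma\in\Gamma$, we set
$$c_a(t)=\prod_{\gamma\in I_a}y_\gamma(t_\gamma)\in G_a\qquad(t\in\Bbbk^E),$$
the product being taken in the given order. For $x_a\in G_a$, we write
$$[x_1,x_2]=(\dot w_1x_1,\ \dot w_2x_2^{-1})\,Q\in X.$$
The section attached to the datum is
$$\mathscr S=\{[c_1(t),c_2(t)]\mid t\in\Bbbk^E\}.$$

\section{Some examples.}

\subsection{First example.}\label{exC}
Take $G={\rm Sp}_4$, $\pi_1=\pi$ and $\pi_2=\emptyset$, so that $Q=B$. Then $Sy(\q)=\Bbbk[x,\,xz-y^2]$, where $x,y,z$ are suitable root vectors for $2\ep_1,\ \ep_1+\ep_2,\ 2\ep_2$. The zero fibre has ideal $(x,y^2)$, so the quotient map has no section.

On the other hand $X=G/M_1$, and the two generators of $Sy(X)$ are, up to scalars, the lower left corner minors of sizes $1$ and $2$. They restrict to $t_1,t_2$ on each of the sections $\dot w_1y_{\alpha_1}(t_1)y_{\alpha_2}(t_2)M_1$ and $\dot w_1y_{\alpha_2}(t_2)y_{\alpha_1}(t_1)M_1$. The zero fibre is reduced and has two components, one for each section.

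\subsection{Second example.}
Take $G$ of type ${\rm E}_8$, $\pi_1=\pi$ and $\pi_2=\pi\setminus\{\alpha_8\}$ in Bourbaki's labelling. By \cite{Y}, $Sy(\q)$ is not polynomial. Here $j_1$ and $j_2$ are trivial, so the classes are singletons. Both $Sy(X)$ and $Sz(\U)$ have eight generators, with the following weights.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Class&$\alpha_1$&$\alpha_2$&$\alpha_3$&$\alpha_4$&$\alpha_5$&$\alpha_6$&$\alpha_7$&$\alpha_8$\\
\hline
Weight&$2\varpi_8$&$3\varpi_8$&$4\varpi_8$&$6\varpi_8$&$5\varpi_8$&$4\varpi_8$&$3\varpi_8$&$2\varpi_8$\\
\hline
\end{tabular}
\end{center}

\section{Functions and semi-invariants on $X$.}

\subsection{Two intertwining maps.}\label{maps}
If $\lambda\in\PP$ is dominant for $\pi_a$, let $V_a(\lambda)$ be the simple $G_a$-module of highest weight $\lambda$. Fix a highest weight vector $v_\lambda$, and let $v_\lambda^*$ be the corresponding coordinate form.

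Call \emph{top} of $V_a(\lambda)$ the sum of its weight spaces with weights in $\lambda-\mathbb N\pi_0$. Call \emph{bottom} the sum of those with weights in $w_a\lambda+\mathbb N\pi_0$. Both are simple $G_0$-modules. In $V_1(\lambda)$, the $M_1$-invariants are the top and the $M_1$-coinvariants are the bottom. In $V_2(\lambda)$, the $M_2$-invariants are the bottom and the $M_2$-coinvariants are the top.

\begin{lm}
\begin{enumerate}
\item $\Hom_Q(V_2(\lambda'),V_1(\lambda))$ is zero unless $\lambda=\lambda'\in\PP^+$. In that case it is spanned by a weight preserving map $\phi_\lambda$ with $\phi_\lambda(v_\lambda)=v_\lambda$.
\item For $\lambda\in\PP^+$, the space $\Hom_{Q'}(V_1(\lambda),V_2(\lambda))$ is zero unless $\lambda\in\DD$. In that case it is spanned by a map $\psi^\circ_\lambda$ which shifts weights by $\delta_\lambda$, sends bottom onto bottom, and kills the other weight spaces.
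\end{enumerate}
\end{lm}

\begin{proof}
The group $M_1$ acts trivially on $V_2(\lambda')$, and $M_2$ acts trivially on $V_1(\lambda)$. So a map as in (1) is the same as a $G_0$-map between the tops. A map as in (2) is the same as a $G_0'$-map between the bottoms, which have lowest weights $w_1\lambda$ and $w_2\lambda$. Apply Schur's lemma and \eqref{D}.
\end{proof}

For $\lambda\in\DD$, set $\psi_\lambda=\dot w_2^{-1}\psi_\lambda^\circ\dot w_1$, normalized so that $\psi_\lambda(v_\lambda)=v_\lambda$. By (2),
\begin{equation}\label{shift}
\psi_\lambda\bigl(V_1(\lambda)_{\lambda-\beta}\bigr)\subset V_2(\lambda)_{\lambda-\sigma(\beta)}\quad\hbox{for }\beta\in\mathbb NJ_1,
\end{equation}
and $\psi_\lambda$ kills the other weight spaces.

\subsection{}\label{basis}
For $\lambda\in\PP^+$, put $C_\lambda=\Hom(V_1(\lambda),V_2(\lambda))$. For $\psi\in C_\lambda$, define
$$m_\psi[x_1,x_2]=\tr(\psi\,x_1\,\phi_\lambda\,x_2).$$
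For $\lambda\in\DD$, set $\chi_\lambda=m_{\psi_\lambda}$. Finally set $\chi_\Gamma=\chi_{d_\Gamma}$.

\begin{prop}
The map $\psi\mapsto m_\psi$ is a linear isomorphism from $C=\bigoplus_{\lambda\in\PP^+}C_\lambda$ onto $\Bbbk[X]$. The $\chi_\lambda$, $\lambda\in\DD$, form a basis of $Sy(X)$, and $\chi_\lambda$ has weight $\delta_\lambda$. The variety $X$ is quasi-affine.
\end{prop}

\begin{proof}
By the Peter--Weyl theorem, the functions $(g_1,g_2)\mapsto\tr(\psi g_1\phi g_2^{-1})$ identify $\Bbbk[G_1\times G_2]$ with
$$\bigoplus\Hom(V_1,V_2)\otimes\Hom(V_2,V_1),$$
summed over pairs of simple modules. Right translations act on $\phi$ and left translations act on $\psi$. The first two assertions thus follow from Lemma \ref{maps}.

Suppose that $(g_1,g_2)$ fixes every $\phi_\lambda$. For regular $\lambda$, it preserves the image and the kernel of $\phi_\lambda$, so $g_a=l_am_a$ with $l_a\in G_0$ and $m_a\in M_a$. Then $l_2^{-1}l_1$ acts trivially on all the tops. The elements of $G_0$ with this property form a normal subgroup. It fixes every $v_\lambda$, so it is unipotent, hence trivial. Thus $(g_1,g_2)\in Q$. Finitely many $\lambda$ suffice by noetherianity, so $X$ is an orbit in a finite-dimensional module.
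\end{proof}

\section{Construction of the Weierstrass sections.}\label{WS}

Fix a Coxeter datum.

\subsection{}\label{tri}
Let $\gamma\in\pi_a$, and let $V$ be a $G_a$-module. The operator $y_\gamma(t)$ sends $V_\mu$ into $\bigoplus_{n\in\mathbb Z}V_{\mu+n\gamma}$. Put $m=\langle\mu,\gamma^\vee\rangle$. By the factorization in \ref{cox}, the component $V_\mu\to V_\mu$ is zero if $m<0$, and is $t^m$ times a fixed map if $m\geq0$. On a highest weight line this fixed map is the identity.

\begin{lm}
For $\lambda\in\DD$ there are scalars $a_{\lambda\mu}$, with $a_{\lambda\lambda}=1$, such that for all $h,h',h''\in T$,
$$\chi_\lambda[\,h\,c_1(t)\,h',\ c_2(t)\,h''\,]=\sum_{\mu\in\DD,\ \mu\le\lambda}a_{\lambda\mu}\,\mu(hh'h'')\,t^\mu .$$
Moreover $a_{\lambda\mu}\neq0$ implies $\delta_\mu=\delta_\lambda$.
\end{lm}

\begin{proof}
We compute the trace of $\psi_\lambda hc_1(t)h'\phi_\lambda c_2(t)h''$ by decomposing each factor according to weight spaces.

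Start from the weight $\mu=\lambda-\beta$ of $V_2(\lambda)$. For $\gamma\in I_1\cup I_2$, the factor $y_\gamma(t_\gamma)$ subtracts some multiple $n_\gamma\gamma$ from the weight, while $\phi_\lambda$ and the torus elements preserve it. By \eqref{shift}, we return to $\mu$ only if
$$\beta':=\beta+\sum_\gamma n_\gamma\gamma\in\mathbb NJ_1\qquad\hbox{and}\qquad\sigma(\beta')=\beta .$$
For each class $\Gamma$, the map $\sigma$ preserves the sum of the coefficients of the roots in $\Gamma$. Since $\Gamma$ contains exactly one element of $I_1\cup I_2$, all the $n_\gamma$ vanish. So every intermediate weight equals $\mu$, and $\sigma(\beta)=\beta$.

As $\sigma$ is an isometry, we get $\langle\beta,\gamma^\vee\rangle=\langle\beta,\sigma(\gamma)^\vee\rangle$ for $\gamma\in J_1$. Hence $\gamma\mapsto\langle\mu,\gamma^\vee\rangle$ is constant on each class. By the remark preceding the lemma, the contribution of $\mu$ vanishes unless these constants are non-negative, that is, unless $\mu\in\DD$. It is then a scalar multiple of $\mu(hh'h'')t^\mu$, and the scalar is $1$ for $\mu=\lambda$.

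Finally $\sigma(\beta)=\beta$ gives $j_1\beta=j_2\beta$, whence $\delta_\mu=\delta_\lambda$.
\end{proof}

\subsection{A Weierstrass section.}\label{thmWS}

\begin{thm}
The set $\mathscr S$ is a Weierstrass section of $X$, with coordinates $t_\Gamma$. The algebra $Sy(X)$ is polynomial on the $\chi_\Gamma$. The element of $Sy(X)$ restricting to $t_\Gamma$ is a semi-invariant of weight $\delta_{d_\Gamma}$.
\end{thm}

\begin{proof}
Only finitely many dominant weights lie below a given one. By Lemma \ref{tri}, pulling back along $t\mapsto[c_1(t),c_2(t)]$ sends the basis $(\chi_\lambda)$ of $Sy(X)$ to a family which is unitriangular with respect to $(t^\lambda)$. So the pull-back is an isomorphism onto $\Bbbk[t_\Gamma\mid\Gamma\in E]$.

The monomials in the $\chi_\Gamma$ also pull back to a unitriangular family, so they form a basis of $Sy(X)$. Up to an automorphism of $\Bbbk^E$, the map $t\mapsto[c_1(t),c_2(t)]$ is a section of $\Phi$, hence a closed immersion. The statement on weights follows from the last assertion of the lemma.
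\end{proof}

This proves part (i) of Theorem \ref{main}.

\section{The fibres.}

\subsection{A filtration.}\label{filt}
Let $r:\Bbbk^*\to T$ be the sum of the positive coroots, and put $|\mu|=\langle\mu,r\rangle$. Say that $\psi\in C_\lambda$ has \emph{type} $(\mu_1,\mu_2)$ if it lies in $\Hom(V_1(\lambda)_{\mu_1},V_2(\lambda)_{\mu_2})$. For such a $\psi$, set
$$\deg\psi=3|\lambda|+|\mu_1|+|\mu_2| .$$
Since $|\mu_a|\geq-|\lambda|$, we have $\deg\psi\geq|\lambda|$. So $C$ is $\mathbb N$-graded with finite-dimensional components, and the component of degree zero is $\Bbbk$. Let $\mathcal F_d\subset\Bbbk[X]$ be the span of the $m_\psi$ with $\deg\psi\le d$.

Put $B_a=B\cap G_a$ and $B_a^-=B^-\cap G_a$, and consider
$$\mathcal B=G_1/B_1\times B_2^-\backslash G_2 .$$
By the Borel--Weil theorem, the functions $(x_1,x_2)\mapsto\langle v_\lambda^*,x_2\psi x_1v_\lambda\rangle$ identify $C_\lambda$ with the sections of a line bundle $\mathcal L_\lambda$ on $\mathcal B$. Multiplication of sections is the Cartan product. It makes $C$ a graded domain generated by the $C_{\varpi_\gamma}$.

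\begin{lm}
The $\mathcal F_d$ form an algebra filtration, and $\gr\Bbbk[X]=C$. The symbol of $\chi_\lambda$ has degree $5|\lambda|$ and is the section
$$\bar\chi_\lambda(x_1,x_2)=\langle v_\lambda^*,x_1v_\lambda\rangle\,\langle v_\lambda^*,x_2v_\lambda\rangle .$$
\end{lm}

\begin{proof}
Let $\psi\in C_\lambda$ and $\psi'\in C_{\lambda'}$ have given types. Then $m_\psi m_{\psi'}$ is a trace on tensor products, formed with $\psi\otimes\psi'$ and $\phi_\lambda\otimes\phi_{\lambda'}$. Decompose the tensor products into simple modules.

The map $\phi_\lambda\otimes\phi_{\lambda'}$ is $Q$-linear, so its components are multiples of maps $\phi_\nu$ with $\nu\le\lambda+\lambda'$. Its Cartan component is $\phi_{\lambda+\lambda'}$. Hence $m_\psi m_{\psi'}$ is the sum of $m_{\psi\psi'}$ and of terms $m_{\psi''}$ with $\psi''\in C_\nu$, $\nu<\lambda+\lambda'$. Types add in all these terms, so the $\psi''$ have smaller degree than $\psi\psi'$.

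By \eqref{shift}, the component of $\psi_\lambda$ of largest degree is the one of type $(\lambda,\lambda)$.
\end{proof}

In particular $\Bbbk[X]$ is finitely generated. Being quasi-affine, $X$ is an open subset of $\overline X=\Spec\Bbbk[X]$.

\subsection{Schubert varieties.}\label{Y}
Let $Y\subset\mathcal B$ be the zero scheme of the sections $\bar\chi_\Gamma$, $\Gamma\in E$. To a Coxeter datum we attach the image in $\mathcal B$ of $(c_1(0),c_2(0))$, which we call a \emph{Coxeter point}.

\begin{lm}
The scheme $Y$ is a reduced local complete intersection of codimension $|E|$. The Coxeter points are smooth points of $Y$, and every irreducible component of $Y$ contains one of them.
\end{lm}

\begin{proof}
The variety $\mathcal B$ is the union of the cells indexed by $(w,w')\in W_1\times W_2$, namely the images of $B_1^-wB_1\times B_2^-w'B_2$. The codimension of this cell is $\ell(w)+\ell(w')$.

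For $\lambda\in\PP^+$, the function $\langle v_\lambda^*,xv_\lambda\rangle$ vanishes identically on $B_a^-wB_a$ if $w\lambda\neq\lambda$, and nowhere otherwise. So $Y$ is the union of the cells for which every class contains a root $\gamma$ such that $s_\gamma$ occurs in $w$ or in $w'$. This condition forces $\ell(w)+\ell(w')\geq|E|$, with equality exactly when $(w,w')$ comes from a Coxeter datum. Since $Y$ is defined by $|E|$ equations, its components are the closures of the cells for which equality holds.

By the first paragraph of \ref{tri} and the linear independence of the simple roots,
$$\bar\chi_\Gamma(c_1(t),c_2(t))=t_\Gamma .$$
So the equations of $Y$ have independent differentials at each Coxeter point. Thus $Y$ is a generically reduced local complete intersection, hence it is reduced.
\end{proof}

\subsection{}\label{koszul}

\begin{prop}
The $\bar\chi_\Gamma$ form a regular sequence in $C$, and
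$$\overline C:=C/(\bar\chi_\Gamma\mid\Gamma\in E)=\bigoplus_{\lambda\in\PP^+}H^0(Y,\mathcal L_\lambda).$$
In particular $\overline C$ is reduced.
\end{prop}

\begin{proof}
Let $\lambda\in\PP^+$. By Lemma \ref{Y}, the Koszul complex of the $\bar\chi_\Gamma$ resolves the restriction of $\mathcal L_\lambda$ to $Y$. Its terms are sums of line bundles $\mathcal L_\mu$, where $\mu=\lambda-\sum_{\Gamma\in E'}d_\Gamma$ and $E'\subset E$.

The classes are disjoint, so $\langle\mu,\gamma^\vee\rangle\geq-1$ for all $\gamma$. If $\mu$ is dominant, $\mathcal L_\mu$ has no higher cohomology. Otherwise $\langle\mu,\gamma^\vee\rangle=-1$ for some $\gamma$, which lies in $\pi_1$ or in $\pi_2$. Then $\mathcal L_\mu$ has degree $-1$ on the fibres of a $\mathbb P^1$-fibration of $\mathcal B$, and it has no cohomology at all.

Taking global sections therefore gives a resolution of $H^0(Y,\mathcal L_\lambda)$. This resolution is the part of multidegree $\lambda$ of the Koszul complex of the $\bar\chi_\Gamma$ in $C$.
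\end{proof}

\subsection{Freeness and reducedness.}\label{flat}
For $b=(b_\Gamma)\in\Bbbk^E$, set $A_b=\Bbbk[X]/(\chi_\Gamma-b_\Gamma\mid\Gamma\in E)$, with the induced filtration.

\begin{thm}
The algebra $\Bbbk[X]$ is free over $Sy(X)$, and $\gr A_b=\overline C$ for all $b$. The map $\Phi$ is flat and surjective, has reduced fibres, and is smooth outside a closed subset of codimension at least two.
\end{thm}

\begin{proof}
By Proposition \ref{koszul}, $C$ is free over $\Bbbk[\bar\chi_\Gamma\mid\Gamma\in E]$, with a homogeneous basis. Lift this basis to $\Bbbk[X]$. By induction on the degree, the products of the lifts with the monomials in the $\chi_\Gamma$ form a basis of $\Bbbk[X]$ adapted to the filtration. This proves freeness, and shows that $\gr A_b=\overline C$.

Since $\overline C$ is reduced, so is $A_b$. As $X$ is open in $\overline X$, the map $\Phi$ is flat with reduced fibres. It is surjective by Theorem \ref{thmWS}.

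By generic smoothness, the critical locus of $\Phi$ lies over a proper closed subset of $\Bbbk^E$. It is nowhere dense in each fibre, because the fibres are reduced. Hence its codimension is at least two.
\end{proof}

\subsection{Components of the fibres.}

\begin{thm}
For every $b\in\Bbbk^E$, each irreducible component of $\Spec A_b$ meets the section attached to some Coxeter datum.
\end{thm}

\begin{proof}
Put $Z=\Spec A_b$ and $Z_0=\Spec\overline C$. Let $\mathcal Z$ be the spectrum of the Rees algebra $\bigoplus_d\mathcal F_d(A_b)\,\ep^d$. It is flat over the $\ep$-line, its fibre at $0$ is $Z_0$, and its part over $\ep\neq0$ is $Z\times\Bbbk^*$.

\emph{The special fibre.} For a Coxeter datum, evaluation of sections at $(c_1(0),c_2(0))$ defines a point $p\in Z_0$. Choose elements $s_\gamma\in C_{\varpi_\gamma}$ not vanishing at $p$, and let $s$ be their product. Then
$$\overline C[s^{-1}]=\Bbbk[Y_s][s_\gamma^{\pm1}\mid\gamma\in\pi],$$
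where $Y_s\subset Y$ is the affine open subset on which $s\neq0$. So $p$ is a smooth point of $Z_0$ by Lemma \ref{Y}, and hence a smooth point of $\mathcal Z$.

By Proposition \ref{koszul}, the minimal primes of $\overline C$ are the kernels of the restrictions to the components of $Y$. Thus every component of $Z_0$ contains such a point $p$, and has dimension $\dim\q-|E|$. The components of $Z$ have this dimension too, by flatness.

\emph{A curve through $p$.} Let $t^0\in\Bbbk^E$ be the parameter of the point of $\mathscr S$ over $b$. For $\ep\neq0$, set $t(\ep)_\Gamma=\ep^{5|d_\Gamma|}t^0_\Gamma$ and
$$x(\ep)=[\,r(\ep)^{-1}c_1(t(\ep))\,r(\ep)^{-3},\ c_2(t(\ep))\,r(\ep)^{-1}\,].$$
Then $x(1)\in\mathscr S$. By Lemma \ref{tri}, $\chi_\lambda(x(\ep))$ does not depend on $\ep$, so $x(\ep)\in Z$. For $\psi\in C_\lambda$ of a given type,
$$\ep^{\deg\psi}\,m_\psi(x(\ep))=\tr\bigl(\psi\,c_1(t(\ep))\,\phi_{\lambda,\ep}\,c_2(t(\ep))\bigr),\qquad\phi_{\lambda,\ep}=\ep^{3|\lambda|}r(\ep)^{-3}\phi_\lambda .$$
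The map $\phi_{\lambda,\ep}$ is polynomial in $\ep$, and equals $v_\lambda\otimes v_\lambda^*$ at $\ep=0$. So the right hand side is polynomial in $\ep$, with value $\langle v_\lambda^*,c_2(0)\psi c_1(0)v_\lambda\rangle$ at $0$. This means that $\ep\mapsto(x(\ep),\ep)$ extends to a morphism from the affine line to $\mathcal Z$ which sends $0$ to $p$.

\emph{Conclusion.} Let $Z'$ be a component of $Z$. The closure $\mathcal Z'$ of $Z'\times\Bbbk^*$ is a component of $\mathcal Z$. Its fibre at $0$ is $\Spec\gr\Bbbk[Z']$, which has dimension $\dim Z'$. It therefore contains a component of $Z_0$, and with it one of the points $p$.

Since $\mathcal Z$ is smooth at $p$, no other component of $\mathcal Z$ contains $p$. So the corresponding curve lies in $\mathcal Z'$, and $x(1)\in Z'\cap\mathscr S$.
\end{proof}

Parts (ii) and (iii) of Theorem \ref{main} are now proved.

\section{The quantum case.}

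\subsection{Two $R$-matrices.}\label{R}
For $a=1,2$, let $U_a$ be the algebra generated by the $k_\mu$ and the $e_\alpha,f_\alpha$ with $\alpha\in\pi_a$. Write $U_a=U_a^-U^0U_a^+$ for its triangular decomposition. Then $\U\cong U_2^-\otimes U^0\otimes U_1^+$ as vector spaces. A $U_a$-module becomes a $\U$-module if the generators of $\U$ outside $U_a$ act by zero.

From now on $V_a(\lambda)$ is the simple $U_a$-module of highest weight $\lambda$. Its top and bottom are defined as in \ref{maps}, and are again simple for the Levi subalgebra attached to $\pi_0$. So for $\lambda\in\DD$ we again have maps $\phi_\lambda$ and $\psi_\lambda^\circ$. The first is $\U$-linear. The second commutes with the generators $e_\alpha,f_\alpha$ of $\U$ and shifts weights by $\delta_\lambda$.

Let $\Theta^a=\sum_\beta\Theta^a_\beta$ be the quasi-$R$-matrix of $U_a$. Here $\Theta^a_\beta=\sum_iy_i\otimes x_i$, for dual bases of $U^-_{a,-\beta}$ and $U^+_{a,\beta}$. Define $\bar\Delta$ on generators by replacing $k_\alpha^{\pm1}$ with $k_\alpha^{\mp1}$ in the formulas for $\Delta(e_\alpha)$ and $\Delta(f_\alpha)$, and by $\bar\Delta(k_\mu)=\Delta(k_\mu)$. By \cite[Lemma 7.1]{Ja},
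\begin{equation}\label{theta}
\Delta(u)\,\Theta^a=\Theta^a\,\bar\Delta(u)\qquad\hbox{for every generator $u$ of $U_a$.}
\end{equation}

For a module $V$ with weight projections ${\rm pr}_\mu$, put $D=\sum_\mu k_{-\mu}\otimes{\rm pr}_\mu$. Set
$$R_1=\Theta^1_{21}\,D\in\U\otimes\End V_1(\lambda),\qquad R_2=\Theta^2\,D\in\U\otimes\End V_2(\lambda),$$
where the subscript $21$ exchanges the two factors.

\begin{lm}
For every generator $u$ of $\U$, one has $\Delta^{\op}(u)R_1=R_1\Delta(u)$ and $\Delta(u)R_2=R_2\Delta^{\op}(u)$.
\end{lm}

\begin{proof}
From $e_\alpha k_{-\mu}=q^{(\mu,\alpha)}k_{-\mu}e_\alpha$ and $e_\alpha{\rm pr}_\mu={\rm pr}_{\mu+\alpha}e_\alpha$, and the analogous relations for $f_\alpha$, we get
$$\bar\Delta(u)D=D\Delta^{\op}(u),\qquad\bar\Delta^{\op}(u)D=D\Delta(u).$$
If $u\in U_a$, the assertion for $R_a$ now follows from \eqref{theta}.

Let $u=e_\alpha$ with $\alpha\notin\pi_2$. On $V_2(\lambda)$, both $\Delta(u)$ and $\bar\Delta(u)$ reduce to $e_\alpha\otimes1$. This commutes with $\Theta^2$, because $e_\alpha$ commutes with $U_2^-$. Likewise, for $u=f_\alpha$ with $\alpha\notin\pi_1$, both $\Delta^{\op}(u)$ and $\bar\Delta^{\op}(u)$ reduce on $V_1(\lambda)$ to $f_\alpha\otimes1$, which commutes with $\Theta^1_{21}$.
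\end{proof}

\subsection{Construction of semi-invariants.}\label{z}
Filter $\U$ by giving degree $1$ to the $e_\alpha,f_\alpha$ and degree $0$ to the $k_\mu$. In $\gr\U=U_2^-\otimes U^0\otimes U_1^+$, the $e_\alpha$ commute with the $f_\beta$. This algebra is a domain, and is the direct sum of the spaces $U^-_{2,-\beta'}\,k_\xi\,U^+_{1,\beta}$.

Let $\rho$ be the half sum of the positive roots, and put $\tau(N)=\tr(Nk_{-2\rho})$ for $N\in\End V_2(\lambda)$. For $\lambda\in\DD$, set
$$L=R_2\,(1\otimes\psi_\lambda^\circ)\,R_1\,(1\otimes\phi_\lambda),\qquad z_\lambda=({\rm id}\otimes\tau)(L)\in\U .$$

\begin{prop}
The element $z_\lambda$ is a semi-invariant of weight $\delta_\lambda$. Its symbol $\bar z_\lambda$ is a non-zero element of
$$U^-_{2,\,w_2\lambda-\lambda}\;k_{-\lambda-w_2\lambda}\;U^+_{1,\,\lambda-w_1\lambda}.$$
For $\lambda,\mu\in\DD$, one has $z_\lambda z_\mu=q^{-(\delta_\mu,\,w_1\lambda+w_2\lambda)}z_\mu z_\lambda$.
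\end{prop}

\begin{proof}
Write $\delta=\delta_\lambda$. For $u=e_\alpha,\ f_\alpha,\ k_\mu$, let $c_u$ be $q^{(\alpha,\delta)},\ 1,\ q^{(\mu,\delta)}$ respectively. Then
$$\Delta^{\op}(u)(1\otimes\psi^\circ_\lambda)=c_u(1\otimes\psi_\lambda^\circ)\Delta^{\op}(u).$$
For $u=e_\alpha$ this uses that either $(\alpha,\delta)=0$ or $e_\alpha\psi_\lambda^\circ=\psi_\lambda^\circ e_\alpha=0$. With Lemma \ref{R}, we obtain
\begin{equation}\label{L}
\Delta(u)L=c_u\,L\,\Delta(u).
\end{equation}

Taking $u=k_\mu$ shows that $L=\sum l_i\otimes N_i$, where $l_i$ and $N_i$ are weight vectors whose weights add up to $\delta$. In particular $z_\lambda$ has weight $\delta$.

Take $u=e_\alpha$ in \eqref{L} and apply ${\rm id}\otimes\tau$. This gives
$$e_\alpha z_\lambda-c_uz_\lambda e_\alpha=\sum_i\bigl(c_u\,\tau(N_ie_\alpha)\,l_ik_\alpha-\tau(e_\alpha N_i)\,k_\alpha l_i\bigr).$$
Only the $N_i$ of weight $-\alpha$ contribute. For these, $k_\alpha l_i=c_uq^{(\alpha,\alpha)}l_ik_\alpha$ and $\tau(e_\alpha N_i)=q^{-(\alpha,\alpha)}\tau(N_ie_\alpha)$. So the sum vanishes.

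Take $u=f_\alpha$, multiply \eqref{L} on the right by $1\otimes k_\alpha$, and apply ${\rm id}\otimes\tau$. This gives
$$f_\alpha z_\lambda-z_\lambda f_\alpha=\sum_i\bigl(\tau(N_if_\alpha k_\alpha)-\tau(f_\alpha N_ik_\alpha)\bigr)\,l_i .$$
The sum vanishes because $k_{\alpha-2\rho}$ commutes with $f_\alpha$. Thus \eqref{si} holds.

Now expand the trace along weight spaces. Each term follows a path
$$\nu\ \longmapsto\ \nu-\beta=w_1\lambda+\theta\ \longmapsto\ w_2\lambda+\theta\ \longmapsto\ w_2\lambda+\theta+\beta'=\nu,$$
with $\nu\in\lambda-\mathbb N\pi_0$ and $\theta\in\mathbb N\pi_0$. It lies in $U^-_{2,-\beta'}k_\xi U^+_{1,\beta}$, where $\xi=-\nu-w_2\lambda-\theta$.

The degree is largest exactly when $\nu=\lambda$ and $\theta=0$. This term is non-zero, because $U_1^-$ maps the highest weight line of $V_1(\lambda)$ onto $V_1(\lambda)$, and $U_2^+$ maps the lowest weight line of $V_2(\lambda)$ onto $V_2(\lambda)$.

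Finally, by \eqref{si}, any $u\in U_2^-k_\xi U^+_{1,\beta}$ satisfies $uz_\mu=q^{(\delta_\mu,\xi+\beta)}z_\mu u$. In every term of $z_\lambda$ we have $\xi+\beta=-w_1\lambda-w_2\lambda-2\theta$, and $\delta_\mu$ is orthogonal to $\theta$. The last formula follows.
\end{proof}

\subsection{Elements which $q$-commute with the generators.}\label{qcomm}
The next lemma is known (see \cite{Ca,Ya}). We prove it in the form we need.

\begin{lm}
Let $\eta\in\PP$, and let $0\neq x\in U^+_{a,\beta}$ satisfy $e_\alpha x=q^{(\alpha,\eta)}xe_\alpha$ for all $\alpha\in\pi_a$. Put $\mu=(\beta-\eta)/2$. Then $\langle\mu,\alpha^\vee\rangle\in\mathbb N$ for all $\alpha\in\pi_a$, and $\beta=\mu-w_a\mu$. Conversely, every element of $\mathbb N^{\pi_a}$ arises in this way, and it determines $x$ up to a scalar.
\end{lm}

\begin{proof}
Let $V$ be the Verma module of $U_a$ of highest weight $\mu$, with generator $v$. The formula
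$$x(\ell)=({\rm id}\otimes\ell)\bigl(\Theta^a_{21}(1\otimes v)\bigr)$$
defines a bijection $(V_{\mu-\beta})^*\to U^+_{a,\beta}$ for each $\beta$. Exchange the two factors in \eqref{theta} for $u=e_\alpha$, and apply both sides to $1\otimes v$. We find
$$x(\ell\circ e_\alpha)=q^{-(\alpha,\mu)}x(\ell)\,e_\alpha-q^{(\alpha,\mu-\beta)}e_\alpha\,x(\ell).$$
So $x(\ell)$ satisfies the hypothesis if and only if $\ell$ vanishes on every $e_\alpha V$.

In that case $\ell\circ U_a=\ell\circ U_a^-$. This space is finite-dimensional, being supported on the weights between $\mu-\beta$ and $\mu$. Hence $\ell$ factors through a finite-dimensional quotient of $V$. For $\ell\neq0$ this forces $\mu$ to be dominant integral on $\pi_a$, and the quotient is then simple. On this simple module, the forms vanishing on the images of all the $e_\alpha$ are the multiples of the lowest weight coordinate.
\end{proof}

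Denote the elements so obtained by $x_\mu\in U_1^+$, for $\mu\in\mathbb N^{\pi_1}$. Similarly, let $y_\mu\in U_2^-$, for $\mu\in\mathbb N^{\pi_2}$, be the images of the corresponding elements of $U_2^+$ under the anti-isomorphism $e_\alpha\mapsto f_\alpha$. For $\lambda\in\PP^+$, we write $x_\lambda$ and $y_\lambda$ for the elements indexed by the relevant coordinates of $\lambda$. By the lemma, $x_\mu x_{\mu'}\in\KK^*x_{\mu+\mu'}$, and likewise for the $y_\mu$.

\subsection{The semi-centre.}\label{Sz}
Set $z_\Gamma=z_{d_\Gamma}$.

\begin{thm}
The $z_\lambda$, $\lambda\in\DD$, form a basis of $Sz(\U)$, and
$$\bar z_\lambda\in\KK^*\,y_\lambda\,k_{-\lambda-w_2\lambda}\,x_\lambda .$$
The algebra $Sz(\U)$ is $q$-polynomial on the $z_\Gamma$.
\end{thm}

\begin{proof}
Let $z$ be a semi-invariant of weight $\delta$. Its symbol satisfies \eqref{si} in $\gr\U$, and so does each component of the symbol.

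Consider a non-zero component, lying in $U^-_{2,-\beta'}k_\xi U^+_{1,\beta}$. Then $\delta=\beta-\beta'$. By \eqref{si}, the component belongs to $N^-k_\xi N^+$, where $N^+\subset U^+_{1,\beta}$ and $N^-\subset U^-_{2,-\beta'}$ are defined respectively by
$$e_\alpha x=q^{(\alpha,\delta+\xi)}xe_\alpha\ \ (\alpha\in\pi_1),\qquad yf_\alpha=q^{(\alpha,\xi)}f_\alpha y\ \ (\alpha\in\pi_2).$$

Apply Lemma \ref{qcomm} to both conditions. It produces the same weight in the two cases, namely
$$\lambda:=(\beta-\delta-\xi)/2=(\beta'-\xi)/2 .$$
So $\lambda$ is dominant integral on $\pi_1\cup\pi_2=\pi$, and
$$\beta=\lambda-w_1\lambda,\qquad\beta'=\lambda-w_2\lambda,\qquad\xi=-\lambda-w_2\lambda,\qquad\delta=\delta_\lambda .$$
As $\delta$ is orthogonal to $\pi_0$, we have $\lambda\in\DD$ by \eqref{D}. The component is a multiple of $y_\lambda k_\xi x_\lambda$.

Applied to $z=z_\lambda$, this gives the formula for $\bar z_\lambda$. For general $z$, we subtract a combination of the $z_\lambda$ of weight $\delta$ with the same symbol, and conclude by induction on the degree. The symbols $\bar z_\lambda$ are linearly independent, so the $z_\lambda$ form a basis.

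Finally $\bar z_\lambda\bar z_\mu\in\KK^*\bar z_{\lambda+\mu}$. So the ordered monomials in the $z_\Gamma$ also form a basis. The $z_\Gamma$ commute up to powers of $q$ by Proposition \ref{z}.
\end{proof}

\subsection{Separation of variables.}\label{free}
The $x_\mu$ are the quantum minors attached to $w_1$. We use the following theorem of Yakimov \cite[Chapter 5]{Ya}, for the longest element of the Weyl group: \emph{the algebra $U_1^+$ is a free left and right module over the subalgebra spanned by the $x_\mu$.} This subalgebra is connected graded, so there is a basis $\mathcal H^+$ made of weight vectors. In the same way, $U_2^-$ has a basis $\mathcal H^-$ of weight vectors over the span of the $y_\mu$.

\begin{thm}
The algebra $\U$ is a free left and right $Sz(\U)$-module.
\end{thm}

\begin{proof}
The elements
$$h^-y_{\mu_2}\,k_\xi\,h^+x_{\mu_1},\qquad h^\pm\in\mathcal H^\pm,\quad\mu_a\in\mathbb N^{\pi_a},\quad\xi\in\PP,$$
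form a basis of $\gr\U$. The $x_\mu$ and the $y_\mu$ commute with weight vectors of $U_1^+$ and $U_2^-$, respectively, up to powers of $q$. So by Theorem \ref{Sz}, multiplication by $\bar z_\lambda$ on either side acts on this basis, up to non-zero scalars, by
$$(\mu_1,\mu_2,\xi)\longmapsto(\mu_1+\lambda|_{\pi_1},\ \mu_2+\lambda|_{\pi_2},\ \xi-\lambda-w_2\lambda).$$

Call a triple \emph{reduced} if, for every class $\Gamma$, at least one coordinate of $\mu_1$ on $\Gamma\cap\pi_1$ or of $\mu_2$ on $\Gamma\cap\pi_2$ is zero. The classes are disjoint and $\pi_1\cup\pi_2=\pi$. So every triple is obtained from a unique reduced triple by a unique $\lambda\in\DD$: the coefficient of $d_\Gamma$ in $\lambda$ is the least of these coordinates.

The basis elements with reduced triples therefore form a basis of $\gr\U$ over $\gr Sz(\U)$, on either side. By induction on the degree, they lift to a basis of $\U$ over $Sz(\U)$.
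\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{}\label{back}
\begin{Rq}\rm
The lowest order term of an element of $Sy(X)$ at the base point lies in $Sy(\q)$. This is the mechanism behind the lower bound of \cite{FJ2,J7} for the formal character of $Sy(\q)$. The lowest order terms of the $\chi_\Gamma$ need not be algebraically independent, already for $\q=\g$. The sections $\mathscr S$ need not pass through the base point either. So Theorem \ref{main} does not specialize to $\q^*$. It shows that the known obstructions to Kostant's theory for biparabolic subalgebras all arise in the passage from $X$ to its tangent space at this one point.
\end{Rq}

\end{document}
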